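\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\Lanes}{\mathsf{Lanes}}
\newcommand{\Jordan}{\mathsf{Jordan}}
\newcommand{\UEOPL}{\textup{\textbf{UEOPL}}}
\newcommand{\CLS}{\textup{\textbf{CLS}}}
\newcommand{\PLS}{\textup{\textbf{PLS}}}
\newcommand{\PPAD}{\textup{\textbf{PPAD}}}

\title{Crossings Beyond Unique Lines: The Jordan Curve Problem\\ and the Turing Closure of UEOPL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve that traverses a square from left to right must meet every curve that traverses it from top to bottom. Finding the crossing is in \PPAD, and Hollender, Maystre and Risse recently showed that it is hard for \UEOPL, the class of search problems solved by following a unique line. This raises the question:
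\begin{center}
\emph{Can a crossing always be found by following unique lines?}
\end{center}
We prove that in the black-box model it cannot, even with polynomially many adaptive calls to a \UEOPL\ oracle. The proof exhibits an infinite chain of problems that starts at \UEOPL\ and increases strictly under Turing reductions. Every problem of the chain lies in \CLS\ and reduces to the Jordan curve problem. In particular, \CLS\ is not contained in the Turing closure of \UEOPL; the separation of Göös et al.\ ruled out a single call.

We also prove that the number of calls matters. For every $k$, solving $k+1$ independent instances takes $k+1$ calls. Hence black-box \UEOPL, unlike \PLS, \PPAD\ and \CLS, is not closed under Turing reductions.
\end{abstract}

\section*{Prologue}

\begin{quotation}
\noindent\textbf{Scene 1.} \emph{You run a park whose mountain admits one hiker at a time. A hiker is overdue, so you hire a scout. By contract she must report either the spot where the footprints stop, or two different footprints at the same altitude, which prove that the rules were broken. Either report closes the file. When hikers are overdue on two mountains, you try to save a fee by having her search one and then the other. She returns with two footprints from the first mountain and sends her bill.}

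\medskip
\noindent\textbf{Scene 2.} \emph{The next season, hikers may walk in pairs, and only three footprints at one altitude break the rules. You hire the same scout. She returns with two footprints, which prove nothing. You rewrite her instructions and hire her again. She returns with two footprints from slightly higher up. It is a very tall mountain.}
\end{quotation}

\section{Introduction}

Total search problems are classified by the argument that guarantees a solution \cite{Pap}. The class \UEOPL\ of Fearnley, Gordon, Mehta and Savani \cite{FGMS} rests on a particularly restrictive argument. There is a line with a known start, a potential increases along it, and the line is supposed to be the only one. A solver must produce its end or evidence of a second line. The class contains the P-matrix linear complementarity problem and the search for the sink of a unique sink orientation. It is contained in $\CLS=\PLS\cap\PPAD$ \cite{FGHS,Collapses}.

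The Jordan curve theorem gives a total search problem whose place in this classification is unknown. We have random access to a red curve running from the left side of a square to the right side, and to a blue curve running from top to bottom. We want two times at which the curves occupy the same point. Adler, Daskalakis and Demaine \cite{ADD} studied this problem and placed it in \PPAD. Ten years later, Hollender, Maystre and Risse \cite{HMR} proved that it is \UEOPL-hard. Their theorem makes it a natural candidate for a complete problem.

\begin{center}
\emph{Is the Jordan curve problem complete for \UEOPL?}
\end{center}

For most classes, such a question has only one reading. Buss and Johnson \cite{BJ} showed that \PLS, \PPAD, \textbf{PPADS} and \textbf{PPA} are closed under Turing reductions, so many calls to a solver can be merged into one. The obvious way to merge two calls to \UEOPL\ is to attach the second line to the end of the first. But a violation of uniqueness in the first part says nothing about the second instance. This leads to a second question.

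\begin{center}
\emph{Are many calls to \UEOPL\ more powerful than one?}
\end{center}

\subsection*{Our Main Results}

We answer both questions in the black-box model, where a reduction learns about its input only through queries. An unconditional separation for succinct inputs would imply $\mathbf{P}\ne\mathbf{NP}$.

Let $\Lanes_c$ be the version of the unique line problem in which up to $c$ nodes may share a potential value, so that $\Lanes_1$ is complete for \UEOPL. Write $A<B$ if $A$ has an efficient many-one reduction to $B$, while $B$ has no efficient Turing reduction to $A$. We prove
\[
\Lanes_1<\Lanes_2<\Lanes_3<\cdots<\Jordan ,
\]
and that each $\Lanes_c$ is in \CLS. We also prove an exact direct-sum theorem: $k$ adaptive calls to $\Lanes_1$ cannot solve $k+1$ instances of $\Lanes_1$. Thus, in the black-box model and relative to an oracle:

\begin{center}
\emph{\UEOPL\ is strictly smaller than its Turing closure, and\\
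the closure contains neither the Jordan curve problem nor \CLS.}
\end{center}

All of our lower bounds are polynomial in the size of the instance, hence exponential in the length of a node's name. They concern deterministic reductions. We do not determine whether the Jordan curve problem is hard for \CLS; see Section~\ref{sec:conj}.

\subsection*{Related Work and Technical Contributions}

The closest earlier result is due to Göös, Hollender, Jain, Maystre, Pires, Robere and Tao \cite{Separations}. They proved that \CLS\ has no efficient black-box \emph{many-one} reduction to \UEOPL. We use their idea of gluing certificates: either two certificates combine into a collision that is useless to the reduction, or the certificates are unambiguous and a shallow decision tree finds them. The second step is the classical argument of Blum and Impagliazzo \cite{BI} and Tardos \cite{Tardos}. We extend the dichotomy to $c+1$ certificates and give an invariant that survives any polynomial number of calls.

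Fleming, Grosser, Pitassi and Robere \cite{FGPR} proved that black-box \textbf{PPP} is not Turing-closed, also by considering independent copies of a complete problem. To our knowledge, the question for \UEOPL\ was open. Gluing alone does not answer it, because two certificates may collide in every copy at once. We hide a random line in each copy and resample the lines one at a time. This shows that if no collision is confined to one copy, then the line in the oracle call can be predicted from short initial segments of the hidden lines.

Our geometric contribution is a recursive planar switch that lets two curves avoid each other when several nodes of a layer are active. The case $c=1$ of our reduction is the \UEOPL-hardness theorem of \cite{HMR}. The switch is a planar counterpart of counting a few witnesses by inclusion and exclusion, an idea familiar from the work of Cai and Hemachandra \cite{CH}.

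\subsection*{Paper Organization}

Section~\ref{sec:problems} defines the problems and states the three lower bounds. Section~\ref{sec:reductions} places $\Lanes_c$ in \CLS\ and reduces it to $\Jordan$. Section~\ref{sec:lower} proves the lower bounds for $\Lanes_c$. The appendix derives the oracle separations.

\section{Three Search Problems}\label{sec:problems}

We write $[n]=\{1,\dots,n\}$. An input assigns values to finitely many variables, each with a finite range, and a query reads one variable. A \emph{many-one reduction of depth $d$} computes each variable of the target instance by a decision tree of depth at most $d$. It also has, for each candidate solution of the target, a tree of depth at most $d$ that outputs a solution of the input whenever the candidate is valid. For inputs of size $N$, the reduction is \emph{efficient} if both $d$ and the logarithm of the target's size are polylogarithmic in $N$.

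\subsection{Lines with Few Lanes}

The \emph{nodes} are the pairs $(i,j)\in[N]^2$, where $N\ge2$. We call $i$ the \emph{layer} of $(i,j)$, and we call $s=(1,1)$ the \emph{source}. Each node $v$ has a bit $a(v)$ and is \emph{active} if $a(v)=1$. A node outside layer $N$ has a pointer in $[N]$ that names its \emph{successor} in the next layer. A node outside layer $1$ has a pointer that names its \emph{predecessor} in the previous layer. Bits and pointers are separate variables.

\begin{defi}[$\Lanes_c$]
A solution of $\Lanes_c(N)$ is any one of the following:
\begin{enumerate}
\item the source, if it is inactive;
\item an active node in layer $N$;
\item an active node together with its successor or predecessor, if the latter is inactive;
\item $c+1$ distinct active nodes in one layer.
\end{enumerate}
\end{defi}

Black-box \UEOPL\ is the class of problems with an efficient many-one reduction to $\Lanes_1$. The grid formulation in \cite{Separations} differs only in that it has no bits: a node counts as active when its successor points back to it. In one direction, we compute the bits from the pointers. In the other, we erase the pointers of inactive nodes. If an active node $v$ points to $w$ and $w$ points back to some $v'\ne v$, then $w$ is inactive, or $v'$ is inactive, or $v$ and $v'$ are both active. Each case gives a solution of $\Lanes_1$.

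\begin{defi}[Turing Reductions]
A \emph{call of cost $d$} to $\Lanes_c$ consists of a number $M<2^d$ and, for each variable of $\Lanes_c(M)$, a decision tree of depth at most $d$ over the input. An \emph{answer} is any solution of the instance that these trees compute.

A \emph{$(k,d)$-reduction} to $\Lanes_c$ is a deterministic adaptive algorithm that makes at most $k$ calls of cost $d$. It may make $d$ direct queries before each call and $d$ more at the end. It must output a solution for every input and every sequence of answers.
\end{defi}

Such a reduction is efficient if $k$ and $d$ are polylogarithmic in the input size. Many-one reductions have $k=1$. The identity map reduces $\Lanes_c$ to $\Lanes_{c+1}$. In the other direction we prove:

\begin{theo}[One More Lane]\label{thm:lanes}
For all $c\ge1$, every $(k,d)$-reduction from $\Lanes_{c+1}(N)$ to $\Lanes_c$ satisfies
\[
20\,c\,(k+1)\,d^3>N .
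\]
\end{theo}

\subsection{Many Unique Lines at Once}

An input of $\Lanes_1(N)^m$ consists of $m$ independent inputs of $\Lanes_1(N)$, called \emph{copies}. The task is to find a solution of every copy. Clearly $m$ non-adaptive calls suffice.

\begin{theo}[Direct Sum]\label{thm:sum}
Every $(k,d)$-reduction from $\Lanes_1(N)^{k+1}$ to $\Lanes_1$ satisfies
\[
100\,(k+1)\,d^3>N .
\]
In particular, black-box \UEOPL\ is not closed under reductions that make two non-adaptive calls.
\end{theo}

\subsection{Crossing Curves}

A \emph{curve} in the grid $[g]^2$ is a sequence of points in which consecutive points are at $\ell_1$-distance at most one. It may pause, and it may intersect itself.

\begin{defi}[$\Jordan$]
An input of $\Jordan(n)$ consists of a number $g\le n$ and points $r_1,\dots,r_n$ and $b_1,\dots,b_n$ in $[g]^2$. It is \emph{proper} if $r$ is a curve from the leftmost column to the rightmost column and $b$ is a curve from the top row to the bottom row. A solution is a pair $(t,t')$ with $r_t=b_{t'}$, or a step or an endpoint showing that the input is not proper.
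\end{defi}

\begin{theo}[Crossings Beyond Unique Lines]\label{thm:jordan}
For every $c\ge1$ there is an $\alpha>0$ such that, for all sufficiently large $n$, every $(k,d)$-reduction from $\Jordan(n)$ to $\Lanes_c$ satisfies
\[
(k+1)\,d^3\ge n^{\alpha}.
\]
This holds even for reductions that need only be correct on proper inputs.
\end{theo}

Two grid edges at distance less than one share an endpoint. So the theorem also applies to finding an approximate crossing of continuous curves, by linear interpolation.

\section{Reductions Among Search Problems}\label{sec:reductions}

This section proves two upper bounds on the difficulty of $\Lanes_c$.

\begin{theo}[From $\Lanes_c$ to \CLS]\label{thm:cls}
For every fixed $c$, $\Lanes_c$ is in $\PLS\cap\PPAD$.
\end{theo}

The identity $\PLS\cap\PPAD=\CLS$ is proved by black-box reductions \cite{FGHS,Collapses}, so $\Lanes_c$ is in \CLS.

\begin{theo}[From $\Lanes_c$ to $\Jordan$]\label{thm:embed}
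Let $N\ge3$ be odd, $R=(4N)^{c+1}$, and $n\ge4R^{3c+3}$. There is a many-one reduction of depth $O(c)$ from $\Lanes_c(N)$ to $\Jordan(n)$ that produces only proper inputs.
\end{theo}

Theorem~\ref{thm:jordan} follows from Theorems~\ref{thm:lanes} and~\ref{thm:embed}. Given $n$, take the largest odd $N$ for which Theorem~\ref{thm:embed} applies with $c+1$ in place of $c$. Then $N=n^{\Omega(1/c^2)}$. A $(k,d)$-reduction from $\Jordan(n)$ to $\Lanes_c$ gives a $(k,O(cd))$-reduction from $\Lanes_{c+1}(N)$ to $\Lanes_c$. Hence $(k+1)d^3=\Omega(N/c^4)$.

\subsection{From $\Lanes_c$ to \CLS: Proof of Theorem~\ref{thm:cls}}

We first check that the source is active. For \PLS, we move from an active node to its successor and use the layer as the potential.

For \PPAD, we construct a directed graph with in-degrees and out-degrees at most one. Its vertices are the pairs $(i,A)$, where $1\le i<N$ and $A$ is a nonempty set of active nodes from layers $i$ and $i+1$, with at most $c$ nodes in each. Pairs that involve an inactive node are treated as isolated vertices. Two rules define the neighbors of $(i,A)$. To \emph{toggle} a node is to add it to $A$ if it is absent and to remove it otherwise.
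\begin{description}
\item[Left rule.] If $A$ meets layer $i+1$, toggle the predecessor of its least node in that layer. Otherwise, move to $(i-1,A)$ if $i>1$, and toggle $s$ if $i=1$.
\item[Right rule.] If $A$ meets layer $i$, toggle the successor of its least node in that layer. Otherwise, move to $(i+1,A)$.
\end{description}
A toggle changes the parity of $|A|$ and is undone by the same rule. A move preserves the parity and is undone by the other rule. We therefore obtain a consistent orientation by taking the outgoing edge from the right rule when $|A|$ is odd, and from the left rule when $|A|$ is even.

The vertex $(1,\{s\})$ has no incoming edge. Any other failure of a rule to produce a vertex exposes a pointer from an active node to an inactive one, or $c+1$ active nodes in a layer, or an active node in layer $N$. Each of these is a solution. There are $N^{O(c)}$ pairs, and the rules use $O(c)$ queries. \qed

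\subsection{Switches}

A \emph{floor plan} is a partition of a rectangle into axis-parallel rectangles called \emph{rooms}. Two rooms are adjacent if they share a boundary segment of positive length. Each room has a \emph{base color}, red or blue, and a possibly empty set of nodes called its \emph{guards}. Some rooms are \emph{gates}, and each gate is labeled by a node.

A set $S$ of nodes colors the floor plan as follows. A room with a guard outside $S$ is uncolored. Among the other rooms, a gate whose label is in $S$ takes the color opposite to its base color, and all the rest take their base color. Two rooms are \emph{joined} under $S$ if a path of rooms of a single color connects them.

A switch fills a rectangle $Q$, each side of which lies along a single room outside $Q$. These four rooms are its \emph{terminals}, and they are never gates. Two opposite terminals, the \emph{main} ones, have the \emph{default color} of the switch. The two \emph{cross} terminals have the other color. We describe the case in which the main terminals are on the left and on the right.

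\begin{defi}[Switch of Order $c$]
Let $U=\{u_1<\dots<u_m\}$ be an ordered set of nodes. If $c=0$ or $U=\emptyset$, the switch of order $c$ over $U$ is a single room of the default color. Otherwise, cut $Q$ into $2m-1$ vertical strips. Each even-numbered strip is a room of the default color, called a \emph{post}. Strip $2j-1$ is cut into three parts, listed from bottom to top:
\begin{enumerate}
\item a gate labeled $u_j$, whose base color is the default color;
\item a room of the other color, called a \emph{link};
\item a switch of order $c-1$ over $\{u_1,\dots,u_{j-1}\}$, turned by a right angle and with the other color as its default.
\end{enumerate}
The main terminals of the inner switch are the link and the top terminal of $Q$. Its cross terminals are the two rooms flanking the strip. The node $u_j$ is added to the guards of the link and of every room of the inner switch.
\end{defi}

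If $|U|\le N$, the switch has at most $(4N)^c$ rooms. A gate is adjacent only to posts, links and terminals, so no two gates are adjacent.

\begin{lemm}[Nothing Is Trapped]\label{lem:switch}
Color a switch of order $c$ over $U$ by a set $S\subseteq U$ with $|S|\le c$. Using only rooms of the switch and its terminals:
\begin{enumerate}
\item every colored room is joined to a terminal;
\item the main terminals are joined if $S=\emptyset$, and the cross terminals are joined if $S\ne\emptyset$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on $c$. If the switch is a single room, then $S=\emptyset$ and both claims hold. Otherwise, consider the strip of a node $u\in U$.

If $u\notin S$, the gate joins the two flanking rooms and the rest of the strip is uncolored.

If $u\in S$, the gate joins the link to the bottom terminal. All four terminals of the inner switch are colored, and at most $c-1$ elements of $S$ are smaller than $u$. So the inductive hypothesis applies to the inner switch. For $u=\min S$, it joins the link to the top terminal, and hence the cross terminals of $Q$ are joined. For every other $u\in S$, it joins the two flanking rooms.

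Thus the flanking rooms of every strip are joined, except possibly at $\min S$. This proves the second claim and shows that every post is joined to a main terminal. We have also joined the gate and any colored link of each strip to a post or a terminal. Finally, a colored room of an inner switch is joined to a terminal of that switch, and so to a terminal of $Q$.
\end{proof}

\subsection{From $\Lanes_c$ to $\Jordan$: Proof of Theorem~\ref{thm:embed}}

\subsubsection*{The Floor Plan}

Take an array of squares with columns $0,\dots,N+1$ and with rows $1,\dots,4$ counted from the bottom. See Figure~\ref{fig:plan}.

Row $4$ is one room, the \emph{blue sea}. Columns $0,\dots,N-1$ of row $1$ form the \emph{red sea}. Column $i$ contains a room $H_i$. For even $i$ it is red and lies in row $3$; for odd $i$ it is blue and lies in row $2$. We extend $H_0$ down to row $2$, and we extend $H_N$ and $H_{N+1}$ down to row $1$. None of these rooms has guards.

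For $i\in[N]$, the remaining square of column $i$ holds a switch $Q_i$ of order $c$ over the nodes of layer $i$. Its main terminals are $H_{i-1}$ and $H_{i+1}$, so its default color is red for odd $i$ and blue for even $i$. Its cross terminals are $H_i$ and the sea of the same color as $H_i$. In total there are at most $R$ rooms.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
\multicolumn{7}{|c|}{blue sea}\\ \hline
$H_0$ & $Q_1$ & $H_2$ & $Q_3$ & $H_4$ & $Q_5$ & $H_6$\\ \cline{2-6}
 & $H_1$ & $Q_2$ & $H_3$ & $Q_4$ & $H_5$ & \\ \cline{1-5}
\multicolumn{5}{|c|}{red sea} & & \\ \hline
\end{tabular}
\caption{The floor plan for $N=5$. If layer $i$ has no active node, then $Q_i$ joins $H_{i-1}$ to $H_{i+1}$. If it has between $1$ and $c$ active nodes, then $Q_i$ joins $H_i$ to its sea.}\label{fig:plan}
\end{figure}

\subsubsection*{Routes and Repairs}

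Let $X$ be the set of active nodes. The curves will treat the source as active without reading its bit, and the tree that decodes a solution will check that bit first. We may therefore assume $s\in X$.

A \emph{red route} is a pair $(P,S)$. Here $S\subseteq X$ is a set of nodes already known to be active, with at most $c$ in each layer. The path $P$ is a simple path of rooms that are red under $S$, and its ends are not gates. Blue routes are defined in the same way. Lemma~\ref{lem:switch} provides two \emph{initial routes}, which do not depend on the input:
\begin{itemize}
\item a red route with $S=\emptyset$, from $H_0$ through $Q_1,Q_3,\dots,Q_N$ to $H_{N+1}$;
\item a blue route with $S=\{s\}$, from the blue sea through $Q_1$ to $H_1$, and then through $Q_2,Q_4,\dots,Q_{N-1}$ to $H_N$.
\end{itemize}

A room of a route $(P,S)$ is \emph{blocked} if it is a gate with a label in $X\setminus S$. One query decides this. A room of the route that is not blocked has the same color under $X$ as under $S$.

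Suppose that a blocked gate has label $u$ in layer $i$. Let $p$ and $p'$ be its neighbors on $P$. We \emph{repair} the gate as follows.
\begin{enumerate}
\item Put $S'=S\cup\{u\}$.
\item If the route has the default color of $Q_i$, read the successor and the predecessor of $u$, where they exist, and read their bits. If one of them is inactive, stop. Otherwise add them to $S'$.
\item If $S'$ meets layer $N$ or has $c+1$ nodes in a layer, stop.
\item Return a route $(P',S')$ of the same color from $p$ to $p'$.
\end{enumerate}
If the repair stops, it has found a solution of $\Lanes_c$, and we call this occurrence of the gate \emph{stuck}.

\begin{lemm}[Local Repairs]\label{lem:repair}
The route in step 4 exists. It can be chosen, without further queries, so that every chain of nested repairs returns at most $3c$ routes.
\end{lemm}

\begin{proof}
The rooms $p$ and $p'$ are not gates, so they keep their color under $S'$. Each lies in $Q_i$ or is a terminal of $Q_i$. By Lemma~\ref{lem:switch}, each is joined under $S'$ to a terminal of $Q_i$ of the route's color.

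If this color is not the default of $Q_i$, then these are cross terminals. They are joined to each other through $Q_i$, because $u\in S'$. We choose $P'$ inside $Q_i$ and its terminals.

Otherwise, these terminals belong to $\{H_{i-1},H_{i+1}\}$. Since the repair did not stop, $i<N$ and $S'$ meets layer $i+1$. So $Q_{i+1}$ joins $H_{i+1}$ to the sea of the route's color. If $i>1$, then $Q_{i-1}$ joins $H_{i-1}$ to the same sea. If $i=1$, then $H_0$ is adjacent to that sea. We choose $P'$ inside $Q_{i-1}$, $Q_i$, $Q_{i+1}$ and their terminals.

In the second case, the route's color is not the default of $Q_{i-1}$ or $Q_{i+1}$. A later repair in either of them therefore falls under the first case. Thus all the blocked gates in a chain of nested repairs have their labels in three consecutive layers. Each repair adds a new node of these layers to $S$, and a route has at most $3c$ such nodes.
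\end{proof}

\subsubsection*{The Two Curves}

Start with an initial route and recursively replace each blocked gate by its repair, leaving stuck gates in place. The result is a walk through the rooms with the same ends as the initial route. Every room on it has the walk's color under $X$, except at stuck gates.

This walk can be accessed locally. Index time by the strings in $[R]^{3c+1}$, in lexicographic order. The first digit selects a room of the initial route; a digit larger than the length of a route selects its last room. If the selected room is blocked and not stuck, the next digit selects a room of its repair, and so on. Otherwise the remaining digits are ignored. By Lemma~\ref{lem:repair} there are enough digits. The resulting sequence is the walk, with some rooms repeated consecutively. Finding the room at a given time takes at most $5(3c+1)$ queries. If it is a stuck gate, these queries also give a solution.

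It remains to pass to a grid. Replace the coordinates of the floor plan by their ranks, and stretch the last row and column to get a square of side $g=2R$. Every room becomes a nonempty rectangle of grid cells, and adjacent rooms contain adjacent cells. Choose an anchor cell in each room. Put the anchors of $H_0$, $H_{N+1}$, the blue sea and $H_N$ on the left, right, top and bottom sides, respectively.

Replace each step of a walk by a fixed grid curve between the two anchors that stays in the two rooms and takes exactly $g^2$ steps, counting pauses. After padding at the end, we obtain a proper input $(r,b)$ of $\Jordan(n)$. Each of its points depends on two consecutive rooms of a walk.

Suppose that $r_t=b_{t'}$. The room containing this cell is one of the two rooms that determine $r_t$, and also one of the two that determine $b_{t'}$. It cannot be both red and blue under $X$. So it is a stuck gate on one of the walks, and recomputing these four positions yields a solution of $\Lanes_c$. \qed

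\section{Lower Bounds for Turing Reductions}\label{sec:lower}

We describe an adversary that builds a partial assignment to the input. Its answer to each call will be \emph{forced} by this assignment, meaning that the answer is valid for every input extending it.

\subsection{Sound Assignments and Certificates}

A partial assignment $\rho$ to the variables of $\Lanes_c(N)$ is \emph{sound} if it sets $a(s)=1$ and satisfies the following condition:
\begin{quote}
If a pointer of a node $v$ is assigned, then so is $a(v)$. If moreover $a(v)=1$, then the bit of the node pointed to is assigned the value $1$.
\end{quote}
A union of pairwise consistent sound assignments is sound.

The \emph{width} of $\rho$ is the largest number of nodes that it makes active in one layer. Its \emph{front} is the highest layer in which it makes a node active. Its \emph{extent} is the least $h$ such that the front is at most $h$ and at most $h$ bits are assigned in every layer. A sound $\sigma\supseteq\rho$ is a \emph{thin extension} of $\rho$ if every node that is active in $\sigma$ but not in $\rho$ is the only active node of $\sigma$ in its layer.

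The adversary answers a query to an unassigned variable by the following \emph{lazy rule}.
\begin{itemize}
\item A bit is set to $0$.
\item For a pointer of $v$, first set $a(v)=0$ if this bit is unassigned. If $v$ is inactive, the pointer is set to $1$. If $v$ is active, it is made to point to an active node of the adjacent layer. If that layer has none, a node with an unassigned bit is made active for this purpose.
\end{itemize}
The rule can be followed while the extent is less than $N$, and each query increases the extent by at most one. Any sequence of lazy answers produces a thin extension. In particular, it does not increase the width.

A \emph{branch} of a decision tree is the partial assignment read along a path from the root to a leaf. We \emph{complete} a tree by having it read, along with each pointer, the bits at both ends of that pointer. For a call of cost $d$, the completed trees have depth at most
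\[
\delta=3d .
\]
From now on, the trees of a call are assumed to be completed. The definitions give:
\begin{description}
\item[(A)] If $\sigma$ is a thin extension of a sound $\rho$, and $T\subseteq\sigma$ is a branch of a completed tree, then $\rho\cup T$ is a thin extension of $\rho$.
\end{description}

\begin{defi}[Certificates]
Fix a sound $\rho$, a call, and a number called the \emph{horizon}. A \emph{certificate} for a node $z$ of the called instance is a branch $T$ of the tree for $a(z)$ such that $T$ outputs $1$, and $\rho\cup T$ is a thin extension of $\rho$ whose front is at most the horizon.
\end{defi}

Distinct certificates for the same node are inconsistent, since they are branches of one tree. We regard certificates for different nodes as different, even if they assign the same values.

We add to a called instance an artificial layer $0$. It contains one node, with the empty certificate, whose successor is the source. We also add a layer $M+1$ with no nodes. To force an answer, it now suffices to force that a node of layer $M$ is active, or that some node is active and its successor is not.

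The next lemma is the argument of \cite{BI,Tardos}, with $c$ assignments selected in each round.

\begin{lemm}[Few Certificates]\label{lem:few}
Let $\mathcal C$ be a finite indexed family of partial assignments, each on at most $\delta$ variables. Suppose that no $c+1$ members are pairwise consistent. Then there is a decision tree of depth at most $c\delta^2$, every branch of which either contains a member of $\mathcal C$ or is inconsistent with all members.
\end{lemm}

\begin{proof}
Call a member \emph{live} if it is consistent with the answers so far. Stop if no member is live or if some live member has been read entirely. Otherwise, choose a maximal pairwise consistent set of live members and query all their variables. This takes at most $c\delta$ queries.

Every other live member disagrees with a chosen one on some variable. That variable was unread, because both members were live. So each member that is still live after the round has fewer unread variables than before. There are therefore at most $\delta$ rounds.
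\end{proof}

\subsection{One More Lane: Proof of Theorem~\ref{thm:lanes}}

\begin{lemm}[Harmless Answers]\label{lem:harmless}
Let $\rho$ be sound, with width at most $c+1$ and extent at most $h$. Put $w=16cd^3$ and suppose that $h+w<N$. For every call of cost $d$ to $\Lanes_c$, some sound $\rho'\supseteq\rho$ of width at most $c+1$ and extent at most $h+w$ forces an answer.
\end{lemm}

\begin{proof}
We use certificates with horizon $h+w$.

\medskip\noindent\emph{Case 1: some $c+1$ distinct nodes in one layer of the call have pairwise consistent certificates.} Let $\rho'$ be the union of $\rho$ and these certificates. It is sound, and it forces these nodes to be an answer. A layer of the input that has an active node in $\rho$ gains no new one. Any other layer gains at most one from each certificate. So the width is at most $c+1$. The front is at most $h+w$, and at most $(c+1)\delta\le w$ new bits are assigned.

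\medskip\noindent\emph{Case 2: there are no such nodes.} Then Lemma~\ref{lem:few} applies to the certificates of each layer of the call. To \emph{probe} a layer, we run the tree of that lemma against the lazy rule. Afterwards, either the current assignment contains a certificate for a node of the layer, or it is inconsistent with all such certificates. We call the layer \emph{occupied} or \emph{empty}, respectively.

Layer $0$ is occupied and layer $M+1$ is empty. Binary search with at most $d$ probes finds an occupied layer $\ell$ followed by an empty layer $\ell+1$. Let $z$ be the certified node of layer $\ell$. If $\ell=M$, then $z$ is an answer.

Otherwise, use the lazy rule to evaluate the successor $z'$ of $z$ and then the bit $a(z')$. Let $\rho'$ be the resulting assignment. In all we have made at most $dc\delta^2+2\delta\le w$ queries. So $\rho'$ is a thin extension of $\rho$ with extent at most $h+w$. If $a(z')=1$, then by (A) the branch just followed is a certificate for $z'$. It is consistent with $\rho'$, although layer $\ell+1$ is empty. This is impossible, so $z'$ is inactive and $\rho'$ forces an answer.
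\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lanes}]
Suppose that $N\ge20c(k+1)d^3$. Start with the assignment $a(s)=1$. Answer direct queries by the lazy rule, and answer calls by Lemma~\ref{lem:harmless}. When the reduction outputs a candidate solution, answer lazily the at most $c+2$ queries that check it. The extent never exceeds
\[
1+k(16cd^3+d)+d+(c+2)<N .
\]
The final assignment is sound, has width at most $c+1$, and has no active node in layer $N$. So the candidate fails its check as a solution of $\Lanes_{c+1}(N)$. On any input extending this assignment, all the answers were valid and the output is wrong.
\end{proof}

\subsection{Many Lines: Proof of Theorem~\ref{thm:sum}}

We now have several copies of $\Lanes_1(N)$. An assignment is sound, or is a thin extension, if this holds in every copy. Its width, front and extent are the maxima over the copies. Certificates are defined as before.

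\begin{lemm}[Key Lemma]\label{lem:key}
Let $\rho$ be a sound assignment to $m$ copies, with width $1$ and extent at most $h$. Put $w=16d^3$, and suppose that $h+w\le N/2$ and $N\ge100md^3$. For every call of cost $d$ to $\Lanes_1$, there is a sound $\rho'\supseteq\rho$ of extent at most $h+w$ that forces an answer and has width $1$ in all but at most one copy.
\end{lemm}

We use the horizon $h+w$. Suppose first that two distinct nodes in one layer of the call have consistent certificates $T$ and $T'$ such that $\rho\cup T\cup T'$ has width $2$ in at most one copy. Then this union can serve as $\rho'$. For the rest of the proof we may therefore assume:
\begin{description}
\item[(B)] If $T$ and $T'$ are consistent certificates for distinct nodes of one layer, then $\rho\cup T\cup T'$ has width $2$ in at least two copies.
\end{description}

\subsubsection*{Random Lines}

We extend $\rho$ to a random input $y$, called a \emph{world}. In each layer of each copy where $\rho$ has no active node, activate one node, chosen independently and uniformly among those with an unassigned bit. There are at least $N/2$ choices. Set the other unassigned bits to $0$. Let every active node point to the active nodes of the adjacent layers, and set the remaining unassigned pointers to $1$.

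Since $\rho$ is sound and has width $1$, every world is a thin extension of $\rho$. To \emph{expose} a layer is to reveal its active node in every copy. A decision tree \emph{touches} a node if it reads one of that node's variables.

\begin{lemm}[No Lucky Guesses]\label{lem:luck}
Condition on the layers up to $t\ge h$, and fix a decision tree of depth $q\le N/4$. The probability that it touches an active node above layer $t+q$ is at most $4q/N$.
\end{lemm}

\begin{proof}
Expose layer $t+i$ just before query $i$. Call the query \emph{lucky} if it touches an active node above layer $t+i$. If no earlier query was lucky, the earlier answers are determined by the exposed layers and by the fact that the higher nodes touched so far are inactive. Conditioned on this information, the active node of an unexposed layer is uniform on at least $N/2-q\ge N/4$ candidates. So query $i$ is the first lucky query with probability at most $4/N$.
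\end{proof}

Let $G_\ell(y)$ be the node in layer $\ell$ of the call that has a certificate contained in $y$, and put $G_\ell(y)=\bot$ if there is none. There is at most one such node, by (B), since $y$ has width $1$.

\begin{lemm}[Prediction]\label{lem:predict}
Put $D=\delta^2+1$. Condition on the layers up to $t\ge h$, and fix $\ell$. Some function of the layers up to $t+D$ equals $G_\ell(y)$ except with probability at most $8m\delta^2/N$.
\end{lemm}

\begin{proof}
Obtain $y'$ from $y$ by resampling all layers above $t+D$. For $0\le j\le m$, let $y^j$ agree with $y'$ in the first $j$ copies and with $y$ in the others.

Fix $j\ge1$, and condition on the common value of $y^{j-1}$ and $y^j$ outside copy $j$. This does not affect the distribution of either world in copy $j$. Let $\mathcal C$ consist of the certificates of layer $\ell$ that are contained in some world with this value outside copy $j$. If two members of $\mathcal C$ were consistent, their union with $\rho$ would have width $1$ outside copy $j$, contrary to (B).

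So Lemma~\ref{lem:few} applies with $c=1$. It gives a tree of depth at most $\delta^2$ that computes $G_\ell$ on all these worlds. After substituting the fixed values, the tree reads only copy $j$.

By Lemma~\ref{lem:luck}, except with probability $8\delta^2/N$, this tree touches no active node above layer $t+\delta^2$ in either $y^{j-1}$ or $y^j$. In that event its two runs coincide. Indeed, the variables of a node in a layer up to $t+\delta^2$ are determined by the layers up to $t+D$, and a node that is inactive in both worlds has the same variables in both. Summing over $j$ gives
\[
\Pr\big[G_\ell(y)\ne G_\ell(y')\big]\le 8m\delta^2/N .
\]

Given the layers up to $t+D$, the values $G_\ell(y)$ and $G_\ell(y')$ are independent with a common distribution $(p_z)$. Predict the most likely value. Since $\max_z p_z\ge\sum_z p_z^2$, the prediction is wrong with probability at most $\Pr[G_\ell(y)\ne G_\ell(y')]$.
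\end{proof}

\subsubsection*{Binary Search on Predictions}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Draw a world $y$ and expose the layers up to $h$. We know that $G_0\ne\bot$ and $G_{M+1}=\bot$. Run a binary search on the layers of the call. To probe layer $\ell$, expose $D$ more layers of the input and use the prediction of Lemma~\ref{lem:predict} in place of $G_\ell(y)$. The lemma applies because $\ell$ depends only on layers exposed earlier.

After at most $d$ probes, we have an index $\ell$ and a node $z$ with the predictions
\[
G_\ell(y)=z\qquad\text{and}\qquad G_{\ell+1}(y)=\bot .
\]
Both $\ell$ and $z$ are determined by the layers up to $t=h+dD$. If $\ell<M$, let $\Theta$ be the completed tree that evaluates the successor $z'$ of $z$ and then $a(z')$. If $\ell=M$, let $\Theta$ make no queries. Its depth is at most $2\delta$, and $t+2\delta\le h+w$.

By Lemmas~\ref{lem:luck} and~\ref{lem:predict}, the probability that a prediction is wrong, or that $\Theta$ touches an active node above layer $h+w$, is at most
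\[
\frac{8md\delta^2}{N}+\frac{8\delta}{N}=\frac{72md^3+24d}{N}<1 .
\]
Fix a world $y$ in which neither event occurs. Let $\rho'$ be the union of $\rho$, the certificate for $z$ contained in $y$, and the branch of $\Theta$ on $y$. By (A), $\rho'$ is sound. It has width $1$ because it is contained in $y$. Its front is at most $h+w$, and it assigns at most $3\delta\le w$ new bits.

If $\ell=M$, then $\rho'$ forces $z$ to be an answer. Otherwise $z'$ is inactive: if it were active, the branch for $a(z')$ would be a certificate contained in $y$, contrary to $G_{\ell+1}(y)=\bot$. So $\rho'$ forces an answer in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Suppose that $N\ge100(k+1)d^3$. Initially only the $k+1$ source bits are assigned, and all copies are \emph{open}. Answer direct queries by the lazy rule, and answer calls by applying Lemma~\ref{lem:key} to the open copies. When a copy reaches width $2$, \emph{close} it: assign its remaining variables arbitrarily, and substitute their values in all later trees and queries.

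Each call closes at most one copy, so some copy is still open at the end. Answer lazily the at most three queries that check the reduction's output for that copy. The extent of the open copies never exceeds
\[
1+k(16d^3+d)+d+3\le N/2 .
\]
The assignment to this copy is sound, has width $1$, and has no active node in layer $N$. So the output fails its check, and the reduction errs on every input extending the final assignment.
\end{proof}

\section{A Conjecture}\label{sec:conj}

Our switch handles $c$ lanes with $N^{O(c)}$ rooms, so it gives no efficient reduction when the number of lanes is unrestricted. We believe that this limitation is inherent in the plane.

\begin{conj}
In the black-box model, the Jordan curve problem is not hard for \CLS, even under Turing reductions.
\end{conj}

\appendix

\section{Oracle Separations}

The passage from decision trees to oracles is the usual one; see \cite{BCEIP}.

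\begin{coro}
There is an oracle relative to which \UEOPL\ is not closed under polynomial-time Turing reductions, and its closure contains neither the Jordan curve problem nor all of $\PLS\cap\PPAD$.
\end{coro}

\begin{proof}
For each $m$, reserve disjoint blocks of the oracle for an input of $\Lanes_1(2^m)^2$, an input of $\Lanes_2(2^m)$, and an input of $\Jordan(2^m)$. We diagonalize against polynomial-time many-one reductions from the first problem to \UEOPL, and against polynomial-time Turing reductions from the other two. We may assume that a reduction never repeats a call.

At each stage, choose $m$ so large that the relevant block is still free. Set to zero all other free oracle bits whose addresses are short enough to be read by the reduction or by a circuit that it writes down. The calls are instances described by oracle circuits of size polynomial in $m$. After converting them to $\Lanes_1$, we have a $(k,d)$-reduction with $k$ and $d$ polynomial in $m$, and with $k=1$ in the many-one case.

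For large $m$, Theorem~\ref{thm:sum}, \ref{thm:lanes} or~\ref{thm:jordan} supplies contents for the block, and valid answers, on which the reduction fails. Fix these contents and go to the next stage. Finally, relative to every oracle, the first problem is solved by two calls to \UEOPL, and the second is in $\PLS\cap\PPAD$ by the proof of Theorem~\ref{thm:cls}.
\end{proof}

\end{document}
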